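\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\flux}{\,{\rm cm}^{-2}{\rm s}^{-1}}
\newcommand{\tev}{\left(\frac{{\rm TeV}}{M_s}\right)}

\begin{document}

\title{Neutrinos from the solar capture of supersymmetric dark-matter Q-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relic Q-balls are usually taken to cross the Sun without being trapped, which would make Earth the brightest source of their neutrinos. We show that the Sun does capture them, and that their solar neutrino flux is at least comparable to the terrestrial one. If the captured Q-balls can grow, this flux has a floor that is independent of their initial mass and can exceed the terrestrial flux by up to six orders of magnitude. For Q-balls on lifted flat directions, Super-Kamiokande data then probe energy scales approaching 1~TeV at masses up to $10^{11}$~g.
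\end{abstract}

\maketitle

The scalar potential of the supersymmetric standard model supports Q-balls that carry baryon number~\cite{K97}. In gauge mediation the large ones cannot decay~\cite{DKS}, and those left over from the early universe are candidates for dark matter~\cite{KS98}. A neutral Q-ball absorbs the nucleons it meets and returns most of their rest energy as pions~\cite{KKST}.

Searches for the resulting tracks~\cite{SKQ,IC} are limited by detector area. The IceCube flux limit of $10^{-18}\flux{\rm sr}^{-1}$~\cite{IC}, extended to larger cross sections as in Ref.~\cite{KKY}, reaches masses of about 1~g. Neutron stars constrain the Q-balls that can keep growing~\cite{KSTT,KLS,CK}. A third probe is the neutrino flux from Q-balls crossing Earth, proposed by Schissel~\cite{Sch} and developed by Kusenko and Shoemaker~\cite{KSh}. The latter found the Sun to be fainter than Earth. They counted only Q-balls in transit, in line with the accepted view that ordinary stars do not stop Q-balls~\cite{KSTT,KLS}.

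We calculate the rate at which the Sun captures the slowest Q-balls in the halo, and we follow them to its center. This yields two new sources of neutrinos. The sinking Q-balls give a flux about equal to the terrestrial one, whatever their mass and cross section. The Q-balls collected at the center give a flux that we bound from below without assuming anything about their mergers. The second source can be within reach of present detectors when the terrestrial signal is too faint by a factor of $10^4$ or more. Solar neutrinos from nucleon destruction have been considered before for monopoles~\cite{AF,Ueno} and for particle dark matter~\cite{IND}. The picture of a growing central Q-ball comes from the work on neutron stars~\cite{KSTT,KLS}.

Along a flat direction, a Q-ball of baryon number $Q$ has radius $R=Q^{1/4}/M_s$ and mass $M=M_sQ^{3/4}$~\cite{DKS}. If the direction is lifted by terms that conserve baryon number, Q-balls with $Q>(M_s/\mu)^4$ instead have a constant density and a constant energy $\mu$ per baryon. These are the ``curved-direction'' Q-balls of Ref.~\cite{KLS}. Both cases are described by
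\be
M=M_s^4R^3,\quad
R(Q)=\max\left\{\frac{Q^{1/4}}{M_s},\Big(\frac{\mu Q}{M_s^4}\Big)^{1/3}\right\},
\label{MR}
\ee
where $\mu=0$ for a flat direction. Numerical coefficients are absorbed in $M_s$, as in Ref.~\cite{KSh}; a flat potential of height $\Lambda^4$ has $M_s\simeq2\Lambda$. We take $M_s>10$~GeV and $\mu$ well below the nucleon mass $m$, and we note that ${\rm TeV}^4=2.32\times10^{29}\,{\rm g/cm^3}$. If the lifting terms violate baryon number, Eq.~(\ref{MR}) with $\mu=0$ applies only up to a maximal charge~\cite{KLS,CK}.

As in the track searches, we assume that nuclei are absorbed with the geometric cross section $\sigma=\pi R^2$, so that
\be
s\equiv\frac{\sigma}{M}=8.3\times10^{-20}
\Big(\frac{{\rm g}}{M}\Big)^{1/3}\tev^{8/3}\frac{{\rm cm}^2}{{\rm g}}.
\ee
We do not need nucleons to be reflected as antinucleons, a process whose energy cost ordinary matter cannot pay~\cite{KKW}. We do need the Q-ball to avoid the positive charge-up discussed in Ref.~\cite{KKW}. In the solar core the thermal electron current is about 60 times the ion current, so an electron absorption probability of 2\% would suffice. Q-balls that cannot shed their charge produce neither the solar nor the terrestrial signal.

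We measure each source by $F$, the rate of nucleon absorption divided by $4\pi$ times the squared distance. For the halo we take $\rho_{\rm DM}=0.3\,{\rm GeV/cm^3}$ and a Maxwellian with $v_0=238$~km/s, through which the Sun moves at $v_\odot=250$~km/s~\cite{halo}. We hold these values fixed over the life of the Sun. The mean speed of the Q-balls relative to us is then $\bar U=358$~km/s.

Let Earth have a mantle of density $\rho_{\rm m}=4.45\,{\rm g/cm^3}$ and a core of density $\rho_{\rm k}=11\,{\rm g/cm^3}$ and fractional radius $x=0.546$. The column density seen from the surface, averaged over all directions, is
\be
\Sigma_\oplus=\frac{R_\oplus}{2}\left\{\rho_{\rm m}+(\rho_{\rm k}-\rho_{\rm m})
\left[x-(1-x^2)\,{\rm artanh}\,x\right]\right\},
\ee
or $1.66\times10^9\,{\rm g/cm^2}$. Hence $F_\oplus=s\rho_{\rm DM}\bar U\Sigma_\oplus/m$ is
\be
F_\oplus=1.6\times10^{-3}\Big(\frac{{\rm g}}{M}\Big)^{1/3}\tev^{8/3}\flux .
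\label{FE}
\ee
The reference point of Ref.~\cite{KSh} is $Q=10^{24}$ and $M_s=1$~TeV, or $M=1.8$~mg. With the ten neutrinos per interaction assumed there, Eq.~(\ref{FE}) reproduces their flux of $0.1\flux$.

To find the solar flux we first need the drag on a Q-ball of velocity ${\bf v}$. Consider nuclei with isotropic thermal velocities ${\bf u}$ of fixed magnitude, and let ${\bf q}={\bf v}-{\bf u}$. The rates of absorption of mass and momentum are proportional to $g=\langle q\rangle$ and $h=\langle q\,{\bf q}\cdot\hat{\bf v}\rangle=\frac13\partial_v\langle q^3\rangle$. The angular averages are
\begin{align}
g&=u+\frac{v^2}{3u}, & h&=\frac{4uv}{3}+\frac{4v^3}{15u} && (v\le u),\nonumber\\
g&=v+\frac{u^2}{3v}, & h&=v^2+\frac{2u^2}{3}-\frac{u^4}{15v^2} && (v\ge u).
\end{align}
Thus $h$ increases with $v$, and
\be
g\ge u,\qquad v^2\le h\le\tfrac43\,vg .
\label{ineq}
\ee
These properties survive the mass-weighted average over speeds and species, which we denote by a bar. We use the upper bound on $h$ only for Q-balls smaller than the ion mean free path, a few times $10^{-8}$~cm in the core. The lower bound says that the Q-ball sweeps up the gas in its path, and it also applies to a large supersonic absorber.

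The pions may add a recoil force. Suppose that each absorbed nucleon gives a mean impulse $p$ along the inward normal. The average over the exposed hemisphere is $2p/3$ along $-{\bf q}$, and $\langle q\,\hat{\bf q}\rangle={\bf v}$. In gas of density $\rho$ the total deceleration is therefore
\be
a=s\rho\,(\bar h+wv),\qquad w\equiv 2p/3m .
\label{drag}
\ee
The speed $w\ge0$ is not known and could be much larger than $v$, so we keep it arbitrary.

One passage through the Sun changes the energy of a Q-ball very little. It can trap only the slowest ones, on wide orbits that the planets easily disturb. Liouville's theorem lets us avoid following these orbits, as it does for weakly interacting particles~\cite{Gould,SE}.

Let $E=v^2/2+\Phi(r)$, where $\Phi$ is the solar potential, and consider the surface $E=E_0\equiv-GM_\odot/20R_\odot$ in phase space. Orbits on it stay within 0.1~AU, where the planets cause no secular change in $E$. At each point of the Sun the surface is a sphere in velocity space, of radius $v_c=\sqrt{2(E_0-\Phi)}$. The drag carries the distribution function $f$ inward through this sphere, so the capture rate is
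\be
C=\int d^3x\oint d\Omega\; v_c^2\,a(v_c)\,f .
\label{Cdef}
\ee

Gravity preserves phase-space volume, whatever the motion of the planets. The drag contracts it, because $\partial_v(v^2a)>0$. Hence $f$ cannot decrease along a trajectory. Its value in Eq.~(\ref{Cdef}) is at least that of the halo at the velocity ${\bf U}$ with which the trajectory first approached the Sun, or the cloud from which the Sun formed.

This velocity is small. The column density through the Sun is at most $3\times10^{12}\,{\rm g/cm^2}$ and $v\lesssim1400$~km/s, so the drag can bind only $U\lesssim100$~km/s as long as $s(1+w/v)\lesssim10^{-15}\,{\rm cm^2/g}$. Jupiter, with orbital speed $v_J$, can bind only $U^2\le(4+4\sqrt2)v_J^2=(41\,{\rm km/s})^2$. For $U\le100$~km/s the halo distribution, averaged over directions, is within 5\% of its value at rest,
\be
f_0=\frac{\rho_{\rm DM}}{M}\,\frac{e^{-v_\odot^2/v_0^2}}{\pi^{3/2}v_0^3}.
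\ee
We therefore use $f\ge f_0$. Even if the planets selected the least favorable direction at 41~km/s, this would be lowered only by a factor of 0.68.

The mass-weighted mean of $-2\Phi$ in the Sun is $3.2\times(618\,{\rm km/s})^2$~\cite{JKG}. The root mean square of $v_c$ is then $v_*=1.1\times10^3$~km/s, and convexity gives $\langle v_c^n\rangle\ge v_*^n$ for $n=3,4$. Equations~(\ref{ineq})--(\ref{Cdef}) now give
\begin{gather}
CM\ge Ks\,(1+w/v_*),\label{C}\\
K\equiv4\pi Mf_0M_\odot v_*^4=8.5\times10^{18}\,{\rm g^2\,cm^{-2}s^{-1}}.\nonumber
\end{gather}
At the reference point the Sun captures some 3000 Q-balls per second, or more if $w>0$. For drag stronger than allowed above, $C$ levels off toward the rate at which Q-balls strike the Sun.

The captured Q-balls have time to sink. About 90\% of the solar mass, and a larger share of the integral~(\ref{Cdef}), lies inside $R_\odot/2$. An orbit reaching that depth crosses $\Sigma\gtrsim5\times10^{10}\,{\rm g/cm^2}$ per passage, at $v\gtrsim840$~km/s. Its period starts at $P_0=3.2\times10^5$~s and scales as $|E|^{-3/2}$. We thus estimate the sinking time as
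\be
t_{\rm sink}\lesssim\frac{2P_0|E_0|}{s\Sigma v^2}
\approx10^{16}\,{\rm s}\left(\frac{2\times10^{-23}\,{\rm cm^2/g}}{s}\right).
\ee
The later decay of the orbit inside the core is faster. From now on we require $s\gtrsim2\times10^{-23}\,{\rm cm^2/g}$ and $1/C\lesssim10^{15}$~s. Both hold for $M_s\lesssim1$~TeV and $M\lesssim10^{11}$~g. The center has then been collecting Q-balls for at least $t=1.3\times10^{17}$~s, or 90\% of the solar age.

Our first source is the matter absorbed on the way down. Inside $r_1=0.05R_\odot$ the Sun is uniform to about 15\%, with $\rho=150\,{\rm g/cm^3}$, $T=1.35$~keV and a hydrogen mass fraction of 0.35~\cite{BP}. This gives $\bar u=380$~km/s. A Q-ball there is a weakly damped oscillator, whose amplitude decays at the rate $a/2v$. It absorbs mass at the rate $\dot M_{\rm abs}=\sigma\rho\bar g$, and Eqs.~(\ref{ineq}) and~(\ref{drag}) imply
\be
\frac av\le\Big(\frac43+\frac w{\bar u}\Big)\frac{\dot M_{\rm abs}}{M}.
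\ee
While the amplitude falls from $r_1$ to $r_2$, the Q-ball must therefore absorb
\be
M_{\rm abs}\ge\frac{2M\ln(r_1/r_2)}{4/3+w/\bar u}.
\ee
Any growth of $M$ on the way only raises this amount.

We stop counting at $r_2=1$~km, so that $2\ln(r_1/r_2)=21$. The gas inside $r_2$ weighs $6\times10^{17}$~g, while the Q-balls sinking through the core weigh about $10^{10}$~g in all, so their gravity is negligible.\footnote{A central deposit as heavy as this gas could disturb the orbits. By Eq.~(\ref{area}) below it would have $F\ge0.06\,({\rm TeV}/M_s)^{8/3}\flux$, which by itself exceeds Eq.~(\ref{Fin}) for $M>10^{-4}$~g.} With $d=1$~AU, the flux $F_{\rm in}=CM_{\rm abs}/4\pi d^2m$ obeys
\be
\frac{F_{\rm in}}{F_\oplus}\gtrsim
\frac{21K}{4\pi d^2\rho_{\rm DM}\bar U\Sigma_\oplus}\,
\frac{1+w/v_*}{4/3+w/\bar u}
=0.7\ \text{to}\ 1.5 .
\label{Fin}
\ee
The first factor equals 2.0, and the range covers all $w$ from infinity to zero. The mass, cross section and abundance of the Q-balls have canceled. Unbound Q-balls crossing the Sun give only $0.005F_\oplus$, gravitational focusing included, so capture brightens the Sun more than a hundredfold. Equation~(\ref{Fin}) does not require growth, and it holds also for Q-balls with a maximal charge.

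Our second source is the deposit at the center, for Q-balls that conserve baryon number. One cannot simply add their cross sections, because they collapse under their own gravity and may shadow one another or merge. We need a bound that covers every outcome.

In an isotropic gas, a set of absorbers with volume $V$ takes up mass at the kinetic rate $JA$. Here $J=\rho\bar u$, and $A$ is the area of its shadow averaged over directions. For any three orthogonal axes the shadows satisfy the Loomis--Whitney inequality $A_xA_yA_z\ge V^2$~\cite{LW}. Their arithmetic mean is then at least $V^{2/3}$, and averaging over the choice of axes gives $A\ge V^{2/3}$. Moreover, $R(Q)^3/Q$ never increases with $Q$. Q-balls of total charge $Q_c=\sum Q_i$ thus have $\sum R(Q_i)^3\ge R(Q_c)^3$, and
\be
A\ge V^{2/3}\ge(4\pi/3)^{2/3}R(Q_c)^2 .
\label{area}
\ee
The charge of the deposit grows both by capture and by absorption, so
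\be
\dot Q_c\ge CQ+\frac{JA}{m},\qquad F_c=\frac{JA}{4\pi d^2m}.
\label{grow}
\ee
Today $J=J_0=5.7\times10^9\,{\rm g\,cm^{-2}s^{-1}}$, and $F_c=1.2\times10^6\,(A/{\rm cm}^2)\flux$. In the young Sun, with $\rho\simeq80\,{\rm g/cm^3}$ and $\bar u\simeq450$~km/s, $J$ already exceeded $J_1=3.5\times10^9\,{\rm g\,cm^{-2}s^{-1}}$.

On a flat direction $sQ/M=\pi/M_s^4$ for every $Q$. The capture term in Eq.~(\ref{grow}) then gives $Q_c\ge\pi Kt/M_s^4=4.3\times10^{44}({\rm TeV}/M_s)^4$, and
\be
F_c\ge2.5\times10^{-5}\tev^4\flux .
\label{flat}
\ee
This floor is the same for any distribution of charges within our mass range. Relative to Eq.~(\ref{FE}) it reads $F_c/F_\oplus\ge R/(10^{-8}\,{\rm cm})$, where $R$ is the radius of a halo Q-ball.

If the halo Q-balls lie on the curved branch, their volumes add. The capture term gives $M_s^4R(Q_c)^3\ge Kts$, or
\be
F_c\ge0.017\Big(\frac{{\rm g}}{M}\Big)^{2/9}\tev^{40/9}\flux .
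\label{pile}
\ee
For any $\mu>0$ we may instead keep the absorption term. Put $y=(\mu Q_c/M_s^4)^{1/3}\le R(Q_c)$. Equations~(\ref{area}) and~(\ref{grow}) become
\be
\dot y\ge\frac13\Big(\frac{4\pi}{3}\Big)^{2/3}\frac{\mu}{m}\,\frac{J_1}{M_s^4}.
\ee
By now $y\ge1.7\times10^{-3}\,{\rm cm}\,(\mu/m)({\rm TeV}/M_s)^4$, and
\be
F_c\ge9\,\Big(\frac{\mu}{m}\Big)^2\tev^8\flux .
\label{curved}
\ee
A single early capture is enough for this result, so it is also insensitive to the halo model. Table~\ref{tab} compares the sources.

\begin{table}[t]
\caption{The terrestrial flux and the lower bounds on the solar fluxes, in ${\rm cm^{-2}s^{-1}}$, for $M_s=1$~TeV. The first column has the reference mass of Ref.~\cite{KSh}; the others are beyond the reach of IceCube. In the last column $F_\oplus$ is an average over rare crossings.}
\label{tab}
\begin{ruledtabular}
\footnotesize
\begin{tabular}{lcccc}
$M$ & 1.8 mg & 10 g & $10^6$ g & $10^{11}$ g\\ \hline
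$F_\oplus$ & 0.013 & $7\times10^{-4}$ & $2\times10^{-5}$ & $3\times10^{-7}$\\
$F_{\rm in}$ & 0.009 & $5\times10^{-4}$ & $1\times10^{-5}$ & --\\
$F_c$, $\mu=0$ & \multicolumn{4}{c}{$2.5\times10^{-5}$ for all masses}\\
$F_c$, $\mu=10$ MeV & 0.07 & 0.01 & 0.001 & 0.001\\
$F_c$, $\mu=0.3$ GeV & 0.9 & 0.9 & 0.9 & 0.9
\end{tabular}
\end{ruledtabular}
\end{table}

These bounds assume that the gas is supplied at no less than the unperturbed kinetic rate. We check this by an estimate, which is not a rigorous bound, at the largest flux that concerns us, $F_c=13\flux$. The deposit then has a radius $R_c\simeq2\times10^{-3}$~cm and a power $L\lesssim5.5\times10^{25}$~erg/s. An absorber this large draws a sonic flow. For isothermal gas at the central pressure $P=2.3\times10^{17}\,{\rm dyn/cm^2}$, this gives $J=4e^{-1/2}\sqrt{P\rho}=2.5J_0$.

Heating works in the opposite direction. Let the temperature rise by a factor $\theta$ at fixed pressure. The pions deposit their energy over about $150\,{\rm g/cm^2}$, that is, over a length $\lambda\simeq\theta$~cm. At fixed opacity the radiative conductivity scales as $\theta^4$, and its central value $k$ has $kT\simeq10^{23}\,{\rm erg\,cm^{-1}s^{-1}}$. The diffusion equation integrates to
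\be
\theta^5-1\simeq\frac{5L\,[1+\ln(\lambda/R_c)]}{4\pi kT\lambda},
\ee
whose solution is $\theta\simeq3.5$. The radiation pressure and the push of the pions, $L/4\pi R_c\lambda c$, each take up a tenth of $P$. Altogether $J\simeq2.5\times0.8\,\theta^{-1/2}J_0\simeq1.1J_0$. The kinetic rate is thus adequate at this flux and conservative below it.

We now turn to the spectrum. Refs.~\cite{Sch,KSh} assigned the neutrinos energies of order 0.1~GeV, as from pions decaying in flight. These pions, however, have decay lengths of several meters, and they stop within tens of centimeters of rock or a centimeter of solar core. The $\pi^-$ are captured by nuclei. The $\pi^+$ and their muons decay at rest, giving a $\nu_\mu$ line at 29.8~MeV and a $\nu_e$ and a $\bar\nu_\mu$ below 52.8~MeV. This spectrum, and its detection through $\bar\nu_\mu\to\bar\nu_e$ oscillations, are familiar from other dark-matter models~\cite{DAR,GR,PR}. Let $Y$ be the number of stopped $\pi^+$ per absorbed nucleon. A few pions per absorption correspond to $Y\sim1$.

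The $\bar\nu_\mu$ spectrum is $2z^2(3-2z)\,dz$, with $z=E_\nu/52.8$~MeV. A fraction 0.126 of it lies between 25.29 and 31.29~MeV. At these energies $\bar\nu_e$ is nearly the first matter eigenstate in the solar core, so a $\bar\nu_\mu$ leaves the Sun as a mixture of $\bar\nu_2$ and $\bar\nu_3$. It arrives as $\bar\nu_e$ with probability
\be
P_{\mu e}\simeq\cos^2\theta_{23}|U_{e2}|^2+\sin^2\theta_{23}|U_{e3}|^2 .
\ee
This is 0.13--0.18 for $|U_{e2}|^2=0.30$, $|U_{e3}|^2=0.022$ and $0.43\le\sin^2\theta_{23}\le0.60$. Averaged oscillations in Earth give about 0.2. We use 0.15 for both sources.

In this energy bin, 2970 days of Super-Kamiokande-IV data limit the $\bar\nu_e$ flux to $0.04\flux{\rm MeV}^{-1}$ at 90\% C.L. (Ref.~\cite{SKIV}, as listed in Table~2 of Ref.~\cite{SKVI}). We subtract nothing for the diffuse supernova background, of which an indication has since been reported~\cite{SK26}. Then
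\be
YF<\frac{0.04\times6}{0.126\times0.15}\flux\simeq13\flux .
\label{limit}
\ee

For Earth alone this gives $Ys<7\times10^{-16}\,{\rm cm^2/g}$, or $M_s>34\,{\rm GeV}\,Y^{3/8}({\rm g}/M)^{1/8}$. At $M_s=1$~TeV, the terrestrial flux from any Q-ball heavy enough to evade IceCube is at least four orders of magnitude below Eq.~(\ref{limit}). For the Sun, Eqs.~(\ref{flat}) and~(\ref{curved}) give
\begin{align}
M_s&\gtrsim37\,{\rm GeV}\;Y^{1/4} &&\text{(flat)},\label{lim1}\\
M_s&\gtrsim0.96\,{\rm TeV}\;(\mu/m)^{1/4}\,Y^{1/8} &&\text{(curved)},\label{lim2}
\end{align}
for masses up to $10^{11}$~g. With $Y\simeq1$, even Eq.~(\ref{lim1}) is stronger than the terrestrial limit at every mass that IceCube allows. Equation~(\ref{lim2}) gives 0.3~TeV for $\mu=10$~MeV and 0.7~TeV for $\mu=0.3$~GeV.

The eighth root makes Eq.~(\ref{lim2}) insensitive to the inputs. Using the expected sensitivity in the bin, 0.11 in place of 0.04~\cite{SKVI}, lowers it by 12\%. Halving $J$ at all times lowers it by 23\%. An independent Super-Kamiokande search for stopped-pion neutrinos from the Sun limits their total flux to $166.6\flux$~\cite{Ueno}. This means $YF<56\flux$, which gives Eq.~(\ref{lim2}) with 0.80 in place of 0.96.

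The gain is in the reach of neutrino observations. Curved-direction dark matter is already excluded by the survival of neutron stars, given the model of transport in nuclear matter of Ref.~\cite{KLS}. Equation~(\ref{lim2}) is a weaker constraint that does not rely on nuclear matter. For Q-balls with a maximal charge, which evade the neutron-star argument, we have shown only the rough doubling of the total flux in Eq.~(\ref{Fin}). Their neutrinos, like those of flat-direction Q-balls, remain out of reach at the TeV scale.

The solar and terrestrial signals can be told apart. Solar neutrinos scatter electrons away from the Sun, while terrestrial ones come from the whole lower hemisphere. The solar flux, summed over flavors, also follows $1/d^2$. It varies by $\pm3.3\%$ with a maximum in January, whereas the terrestrial flux follows the halo wind and peaks in June.

In conclusion, the Sun captures relic Q-balls at the rate~(\ref{C}), and the planets do not prevent it. As they sink, these Q-balls make the Sun about as bright in neutrinos as Earth. If they conserve baryon number, the deposit they form gives a flux that stays above a fixed floor as the halo Q-balls become heavier and rarer. For curved directions, existing neutrino data thereby test scales close to a TeV, at masses up to eleven orders of magnitude beyond the track searches.

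\begin{thebibliography}{99}
\bibitem{K97} A.~Kusenko, Phys. Lett. B {\bf 405}, 108 (1997).
\bibitem{DKS} G.~Dvali, A.~Kusenko and M.~Shaposhnikov, Phys. Lett. B {\bf 417}, 99 (1998).
\bibitem{KS98} A.~Kusenko and M.~Shaposhnikov, Phys. Lett. B {\bf 418}, 46 (1998).
\bibitem{KKST} A.~Kusenko, V.~Kuzmin, M.~Shaposhnikov and P.~G.~Tinyakov, Phys. Rev. Lett. {\bf 80}, 3185 (1998).
\bibitem{SKQ} Y.~Takenaga {\it et al.} (Super-Kamiokande), hep-ex/0608057.
\bibitem{IC} M.~G.~Aartsen {\it et al.} (IceCube), Eur. Phys. J. C {\bf 74}, 2938 (2014).
\bibitem{KKY} S.~Kasuya, M.~Kawasaki and T.~T.~Yanagida, arXiv:1502.00715.
\bibitem{KSTT} A.~Kusenko, M.~Shaposhnikov, P.~G.~Tinyakov and I.~I.~Tkachev, Phys. Lett. B {\bf 423}, 104 (1998).
\bibitem{KLS} A.~Kusenko, L.~C.~Loveridge and M.~Shaposhnikov, JCAP {\bf 08}, 011 (2005).
\bibitem{CK} E.~Cotner and A.~Kusenko, arXiv:1609.00970.
\bibitem{Sch} J.~Schissel, hep-ph/0608014.
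\bibitem{KSh} A.~Kusenko and I.~M.~Shoemaker, arXiv:0905.3929.
\bibitem{AF} J.~Arafune and M.~Fukugita, Phys. Lett. B {\bf 133}, 380 (1983).
\bibitem{Ueno} K.~Ueno {\it et al.} (Super-Kamiokande), arXiv:1203.0940.
\bibitem{IND} H.~Davoudiasl, D.~E.~Morrissey, K.~Sigurdson and S.~Tulin, arXiv:1106.4320; J.~Huang and Y.~Zhao, arXiv:1312.0011; see also Y.~Ema, R.~McGehee, M.~Pospelov and A.~Ray, arXiv:2405.18472.
\bibitem{KKW} A.~Kamada, T.~Kuwahara and K.~Watanabe, arXiv:2507.10900.
\bibitem{halo} D.~Baxter {\it et al.}, arXiv:2105.00599.
\bibitem{Gould} A.~Gould, Astrophys. J. {\bf 368}, 610 (1991).
\bibitem{SE} S.~Sivertsson and J.~Edsj\"o, arXiv:1201.1895.
\bibitem{JKG} G.~Jungman, M.~Kamionkowski and K.~Griest, Phys. Rep. {\bf 267}, 195 (1996).
\bibitem{BP} J.~N.~Bahcall, M.~H.~Pinsonneault and S.~Basu, Astrophys. J. {\bf 555}, 990 (2001).
\bibitem{LW} L.~H.~Loomis and H.~Whitney, Bull. Amer. Math. Soc. {\bf 55}, 961 (1949).
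\bibitem{DAR} C.~Rott, J.~Siegal-Gaskins and J.~F.~Beacom, arXiv:1208.0827; N.~Bernal, J.~Mart\'in-Albo and S.~Palomares-Ruiz, arXiv:1208.0834.
\bibitem{GR} P.~W.~Gorham and B.~J.~Rotter, arXiv:1507.03545.
\bibitem{PR} M.~Pospelov and A.~Ray, arXiv:2309.10032.
\bibitem{SKIV} K.~Abe {\it et al.} (Super-Kamiokande), Phys. Rev. D {\bf 104}, 122002 (2021).
\bibitem{SKVI} M.~Harada {\it et al.} (Super-Kamiokande), arXiv:2305.05135.
\bibitem{SK26} K.~Abe {\it et al.} (Super-Kamiokande), arXiv:2610.35619.
\end{thebibliography}

\end{document}
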